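\documentclass[prl,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}

\title{Slower than Exponential Decay in the Dissipation Range of 3-D Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closure calculations predict that the Fourier space structure functions of
Navier--Stokes turbulence fall off exponentially in the far dissipation range.
We prove that this is false in a three dimensional periodic box, when the force
is white in time and acts on finitely many modes that include the longest
waves. For every viscosity and every stationary weak solution, the $n$-th
moment of the velocity above wave number $K$ is at least
$\exp[-(nK)^{6/7+o(1)}]$. No closure or regularity assumption is used. It
follows that a rapidly decaying spectrum cannot obey the simple form of
extended self similarity.
\end{abstract}

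\maketitle

The shape of the spectrum far beyond the Kolmogorov wave number has been
debated since the direct interaction approximation gave an exponential
\cite{K59}. Sain and Bhattacharjee \cite{SB} carried this to all even orders.
Their self consistent calculation gives $S_{2n}(k)\sim k^{-n}e^{-nk/k_d}$ in
three dimensions, with $k_d$ a dissipation scale. Stretched exponentials have
since been obtained by renormalisation group methods \cite{Canet} and seen at
intermediate wave numbers, but simulations and closures still favour a pure
exponential at the largest ones \cite{Chen,Khurshid,BS,KF}. Against this stands
an idea of Kraichnan \cite{K67}, worked out by Frisch and Morf \cite{FM} for a
nonlinear Langevin equation: averages at high frequency are governed by rare
events, and so remember the statistics of the force. The rigorous estimates of
the far dissipation range that we know of \cite{FT,BKL,Odasso} are upper
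bounds. Here we prove a lower bound for the full Navier--Stokes equation (NS)
which is large enough to exclude the exponential law.

Let $H$ be the space of real, square integrable, divergence free fields of zero
mean on $(\mathbb R/2\pi\mathbb Z)^3$. We write $u=\sum_k\hat u(k)e^{ik\cdot x}$
and $\|u\|^2=\sum_k|\hat u(k)|^2$. For any $\nu>0$ the forced NS equation reads
\begin{equation}\label{ns}
d\hat u(k)+\nu|k|^2\hat u(k)\,dt=-\hat B(u,u)(k)\,dt+\sum_{j=1}^J\hat\sigma_j(k)\,dW_j,
\qquad
\hat B(u,v)(k)=i\,\Pi_k\!\!\sum_{p+q=k}\!(\hat u(p)\cdot q)\,\hat v(q).
\end{equation}
Here $\Pi_k=I-kk^T/(k\cdot k)$, $\Pi_0=0$, and the dot product is bilinear. The
$\sigma_j\in H$ are trigonometric polynomials whose span contains every field of
$H$ supported on the shell $|k|=1$. The $W_j$ are independent Brownian motions
with respect to a filtration $\mathcal F_t$.

By a stationary solution we mean a progressively measurable process in $H$,
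locally square integrable in time, whose Fourier coefficients satisfy
Eq.~\eqref{ns} and whose law at time $t$ does not depend on $t$. Such solutions
exist \cite{FG}. We assume neither uniqueness nor an energy inequality. With
$P_K$ the projection on $|k|\le K$, define
\begin{equation}
S_n(k)=\langle|\hat u(k)|^n\rangle,\qquad
M_n(K)=\langle\|u-P_Ku\|^n\rangle .
\end{equation}
The $S_n$ are the structure functions of Refs.~\cite{Dhar,SB}, and
$M_2(K)=\sum_{|k|>K}S_2(k)$ is twice the mean energy above $K$.

Our main result is the following. \emph{For every stationary solution and every
$\epsilon>0$ there is a $K_0$ such that}
\begin{equation}\label{main}
M_n(K)\ \ge\ \exp\!\big[-(nK)^{6/7+\epsilon}\big],
\qquad K\ge K_0,\quad 2\le n\le K .
\end{equation}
Taking $n=2$ and using $S_n\ge S_2^{n/2}$, we obtain
\begin{equation}\label{modes}
\limsup_{|k|\to\infty}\ e^{c|k|^\theta}S_n(k)=\infty
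\qquad\text{for all } n\ge2,\ c>0,\ \theta>6/7 .
\end{equation}
Thus the exponential law and the crossover functions built on it in
Ref.~\cite{SB} fail asymptotically at every even order, for any choice of their
constants and however small the Reynolds number.

We do not prove an upper bound, and we do not claim that $6/7$ is optimal.
Equation~\eqref{main} concerns the whole tail at each $K$. For individual modes
we obtain only Eq.~\eqref{modes}. The threshold $K_0$ may be very large, so
there is no conflict with exponential fits over a finite range.

The result also constrains extended self similarity (ESS) \cite{Benzi}.
Reference~\cite{SB} finds $S_n\sim S_3^{n/3}$ in the far dissipation range,
whereas the simulations of Ref.~\cite{Dhar} show small deviations from this
simple scaling. For each $n\ge2$, the two conditions
\begin{equation}\label{ess}
Z_0:=\sum_kS_n(k)^{1/n}<\infty,\qquad S_{2n}(k)\le C\,S_n(k)^2\ \text{ for all }k,
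\end{equation}
cannot both hold. So either the decay is too slow for the sum to converge, or
the flatness is unbounded, as Refs.~\cite{K67,FM} anticipated.

To see this, assume Eq.~\eqref{ess} and put $s=S_n^{1/n}$. For an unforced mode,
Duhamel's formula, stationarity and the Minkowski and H\"older inequalities give
$s(k)\le C'|k|^{-1}\sum_{p+q=k}s(p)s(q)$. Take $k_1\ge10C'Z_0$ beyond the forced
modes, and set $Z(y)=\sum_ks(k)e^{y\min(|k|,R)}$. The weight is
submultiplicative, so $Z\le2Z_0+Z^2/(10Z_0)$ for $0\le y\le k_1^{-1}\ln2$. This
excludes the value $Z=3Z_0$, and continuity in $y$ gives $Z<3Z_0$. Letting
$R\to\infty$ we find that $s$ decays exponentially, contrary to
Eq.~\eqref{modes}.

The exponent $6/7$ has a simple heuristic origin, in the spirit of optimal
fluctuation arguments \cite{FKLM}. To create a structure at wave number
$\lambda$ against viscosity, the force must build a strain of order $\lambda^2$
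in a time $\lambda^{-2}$. For white noise this has probability about
$e^{-\lambda^6}$. The structure generates harmonics, of amplitude about
$e^{-K/\lambda}$ at wave number $K$. The resulting contribution
$\exp(-\lambda^6-nK/\lambda)$ to $M_n$ is largest for $\lambda\sim(nK)^{1/7}$.
The main difficulty is to show that the harmonics do not cancel.

We now give the proof. Fix $0<\epsilon\le1/10$, and let
$K^{1/7}\le\lambda\le K^{2/7}$ with $K$ large. Choose $\rho$ with
$\Prob(\|u\|\le\rho)\ge1/2$. The constants $c,C>0$ may depend on $\nu$,
$\sigma_j$, $\epsilon$ and $\rho$, but not on $n$, $K$ or $\lambda$. Define
\begin{equation}
\varphi(k)=(|k|/\lambda)^{1+\epsilon},\qquad
\Phi=(K/\lambda)^{1+\epsilon},\qquad
A(u)=\max_{0<|k|\le K}\big[\ln|\hat u(k)|+\varphi(k)\big].
\end{equation}
A large $A$ means that some mode stands far above the envelope $e^{-\varphi}$.
Let $G(a,D)$ be the set where $A(u)\ge a$ and $\|u\|\le D$, and write
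$\Prob[G]$ for its stationary probability. Put
\begin{equation}
r(u)=\|u-P_Ku\|,\qquad \varrho=e^{-5\Phi},\qquad
\beta=\varrho^{-n}M_n(K),\qquad \mu=\lambda K^{\epsilon}.
\end{equation}
We may assume that $\beta$ is finite. We shall prove the two inequalities
\begin{align}
\Prob[G(K^\epsilon,K)]&\le e^{C\ln^2K}\,\beta,\label{transfer}\\
\Prob[G(K^\epsilon,K)]&\ge \exp(-C\mu^6\ln^5\mu)-2\beta.\label{seed}
\end{align}
Together they give $M_n(K)\ge\exp(-5n\Phi-C\mu^6\ln^5\mu)$. For
$\lambda=(nK)^{1/7}$ we have $n\Phi\le\lambda^6K^\epsilon$ and
$\mu^6=\lambda^6K^{6\epsilon}$. Hence $M_n(K)\ge\exp[-(nK)^{6/7}K^{7\epsilon}]$,
which is Eq.~\eqref{main} after renaming $\epsilon$.

No regularity theory is needed, because a solution with a small tail is close to
a Galerkin solution. For $R=K$ or $3K$, let $H_R=P_RH$ and
$X_R(v)=\nu\Delta v-P_RB(v,v)$. Then
\begin{equation}\label{gal}
d(P_Ru)=[X_R(P_Ru)+E_R(u)]\,dt+\sum_j\sigma_j\,dW_j,\qquad
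\|E_R(u)\|\le CK^{5/2}\,r(u)\,[\,2\|P_Ru\|+r(u)\,].
\end{equation}
Here $E_R(u)=P_R[B(P_Ru,P_Ru)-B(u,u)]$, and the estimate follows from
$|\hat B(u,v)(k)|\le|k|\,\|u\|\,\|v\|$. By stationarity and the inequalities of
Markov and Jensen, for all $t\ge0$ and $T>0$,
\begin{equation}\label{bad}
\Prob\{r(u(t))>\varrho\}\le\beta,\qquad
\Prob\Big\{\frac1T\int_0^Tr(u(t))^2dt>\varrho^2\Big\}\le\beta .
\end{equation}

We begin the proof of Eq.~\eqref{transfer} with a deterministic statement about
second harmonics. On functions on $H_{3K}$, let $D_j$ be the derivative along
$\sigma_j$, and let $D_0=X_{3K}\cdot\nabla+\frac12\sum_jD_j^2$ be the Galerkin
generator. For a word $I=(i_1,\dots,i_l)$ in the letters $0,\dots,J$, write
$D_I=D_{i_1}\cdots D_{i_l}$ and $|I|=l$. Put $\gamma=2^{-\epsilon/2}<1$.
\emph{Suppose that $U\in H_K$, $\|U\|\le2K$ and $a=A(U)\ge K^\epsilon$. Then
there are a wave vector $k_0$, a Cartesian component $F(u)$ of $\hat u(k_0)$, and
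a word with $|I|\le3$, such that}
\begin{equation}\label{double}
|k_0|\le3K,\qquad \varphi(k_0)\ge\tfrac12K^\epsilon,\qquad
|D_IF(U)|\ge\exp\big[\tfrac74a-\gamma\varphi(k_0)\big].
\end{equation}
This is a quantitative relative of the rigidity theorems for flows with finitely
many modes \cite{EHS,KY,LLZ}, which examine the harmonics of an extreme mode.

A plane wave does not interact with itself, so we let the forced modes assist
the interaction. We use the commutators familiar from the theory of degenerate
forcing \cite{Romito,HM}. The symmetrised vertex is
\begin{equation}
b(p,h;q,h')=\Pi_{p+q}\big[(h\cdot q)h'+(h'\cdot p)h\big].
\end{equation}
Let $\eta$ be a coordinate unit vector and $\zeta\perp\eta$ a real unit vector.
Define the following bilinear maps of $(h,h')\in\mathbb C^3\times\mathbb C^3$:
\begin{equation}
\Gamma_s(p,h;q,h')=b\big(p+s\eta,\ b(s\eta,\zeta;p,h);\ q,h'\big),\qquad
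\Gamma=\Gamma_1+\Gamma_{-1}-2\Gamma_0 .
\end{equation}
The quantity that we shall bound from below is
\begin{equation}
\mathcal H_k(U)=\sum_{p+q=k}\Gamma\big(p,\hat U(p);q,\hat U(q)\big),
\qquad 1<|k|\le3K-1 .
\end{equation}

We first express $\mathcal H_k$ through words. Put $F_k(u)=\hat u(k)$ and
$Q_k(u)=\hat B(u,u)(k)$, so that $Q_k=-(D_0+\nu|k|^2)F_k$. The derivative
$\partial_\pm$ along $e_\pm=\zeta e^{\pm i\eta\cdot x}$ is a complex linear
combination of $D_1,\dots,D_J$ with bounded coefficients. The operator
$\mathcal L_\pm=D_0\partial_\pm-\partial_\pm D_0-\nu\partial_\pm$ is the
derivative along the linear vector field
$u\mapsto P_{3K}[B(e_\pm,u)+B(u,e_\pm)]$. At $U\in H_K$ the projection has no
effect. Hence $\mathcal L_\pm Q_{k\pm\eta}(U)$ equals minus the sum of
$\Gamma_{\pm1}$ over $p+q=k$. For $h\perp p$ we have $\Gamma_0=(\zeta\cdot p)\,b$,
and symmetrising in $p,q$ shows that the sum of $\Gamma_0$ is
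$-i(\zeta\cdot k)Q_k(U)$. Therefore
\begin{equation}\label{words}
\mathcal H_k(U)=\big[-\mathcal L_+Q_{k+\eta}-\mathcal L_-Q_{k-\eta}
+2i(\zeta\cdot k)Q_k\big](U).
\end{equation}
The right side is a combination, with coefficients $O(K^3)$, of a bounded number
of terms $D_IF_{k_0}(U)$ with $|I|\le3$ and $k_0\in\{k,k\pm\eta\}$.

Two properties of $\Gamma$ are needed. Let $p_*$ be a real vector of large
length $P$. The map $\Gamma_s$ is homogeneous of degree two in $(s,p,q)$. It is
holomorphic and uniformly bounded in a polydisc of fixed radius about
$(0,p_*/P,p_*/P)$. Since $\Gamma$ is $P^2$ times a second difference in $s$ with
step $1/P$, evaluated at $(p/P,q/P)$, Cauchy's estimate gives
\begin{equation}\label{holo}
\|\Gamma(p,\cdot\,;q,\cdot)\|\le C_0
\quad\text{for complex $p,q$ with }\ |p-p_*|_\infty,\ |q-p_*|_\infty\le r_0P,
\end{equation}
where $r_0$ and $C_0$ are absolute constants. Next, suppose that $h\perp p_*$
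and that $\zeta$ is orthogonal to both $\eta$ and $p_*$. Then
$b(s\eta,\zeta;p_*,h)=s(h\cdot\eta)\zeta$, and so
$\Gamma_s(p_*,h;p_*,h)=s^2(h\cdot\eta)^2\zeta$. This gives the exact identity
\begin{equation}\label{diag}
\Gamma(p_*,h;p_*,h)=2(h\cdot\eta)^2\zeta .
\end{equation}

We now localise near a maximal term, as in Wiman--Valiron theory \cite{Hayman}.
Let $p_*$ attain the maximum in $A(U)$. Then
$\varphi(p_*)\ge a-\ln2K\ge K^\epsilon/2$, and in particular $P\ge\lambda$. Let
$\ell$ be the affine function tangent to the convex function $\varphi$ at
$p_*$, and put $v(p)=\hat U(p)e^{\ell(p)-a}$. We have $|v(p_*)|=1$ and
$|v(p)|\le e^{\ell(p)-\varphi(p)}\le1$.

Let $\mathcal W$ be the cube $|p-p_*|_\infty\le\kappa P$, where
$\kappa\le\min(1/10,r_0/2)$ is an absolute constant to be fixed below. Strict
convexity and homogeneity give $\varphi-\ell\ge c\,\varphi(p_*)$ outside
$\mathcal W$, so that
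\begin{equation}\label{outside}
|v(p)|\le e^{-cK^\epsilon},\qquad p\notin\mathcal W .
\end{equation}
Set $V(x)=\sum_{p\in\mathcal W}v(p)e^{i(p-p_*)\cdot x}$. Let $V_*\ge1$ be the
maximum of $|V|$, attained at $x_0$. By Bernstein's inequality, each partial
derivative of $V$ of order $l$ is at most $(\kappa P)^lV_*$. Incompressibility
gives $|p_*\cdot V|=|\nabla\cdot V|\le3\kappa PV_*$. Thus $h=\Pi_{p_*}V(x_0)$
differs from $V(x_0)$ by at most $3\kappa V_*$. Choose $\eta$ with
$|h\cdot\eta|^2\ge|h|^2/3$, and then $\zeta$ orthogonal to $\eta$ and $p_*$.

Consider the trigonometric polynomial
\begin{equation}
\Psi(x)=\sum_{p,q\in\mathcal W}\Gamma\big(p,v(p);q,v(q)\big)\,e^{i(p+q-2p_*)\cdot x},
\end{equation}
and expand $\Gamma$ in a power series about $(p_*,p_*)$. By Eq.~\eqref{holo}, a
coefficient of total degree $l$ has norm at most $C_0(r_0P)^{-l}$. It acts on
two derivatives of $V$ of total order $l$. The terms with $l\ge1$ therefore sum
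to $O(\kappa V_*^2)$. By Eq.~\eqref{diag}, the term with $l=0$ at $x_0$ is
$2(h\cdot\eta)^2\zeta+O(\kappa V_*^2)$. The implied constants are absolute, so
we can fix $\kappa$ such that
\begin{equation}
|\Psi(x_0)|\ge\big[\tfrac23(1-3\kappa)^2-O(\kappa)\big]V_*^2\ge\tfrac12 .
\end{equation}

As $\Psi$ has $O(K^3)$ frequencies, there is a $k$ with
$|k-2p_*|_\infty\le2\kappa P$ for which the sum over $p+q=k$ in $\Psi$ has
modulus at least $cK^{-3}$. Restoring the pairs with $p$ or $q$ outside
$\mathcal W$ changes this sum by at most $K^Ce^{-cK^\epsilon}$, by
Eq.~\eqref{outside}. Since $\ell(p)+\ell(q)=2\ell(k/2)\le2\varphi(k/2)$, we
conclude that
\begin{equation}
|\mathcal H_k(U)|\ge cK^{-3}\exp\big[2a-2^{-\epsilon}\varphi(k)\big].
\end{equation}
For $k_0\in\{k,k\pm\eta\}$ and $K$ large we have $P\le|k_0|\le3K$ and
$2^{-\epsilon}\varphi(k)\le\gamma\varphi(k_0)$. Powers of $K$ are negligible
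beside $e^{a/4}$. Equation~\eqref{double} now follows from Eq.~\eqref{words}.

The next step converts this large derivative into a large mode. We use the
stochastic Taylor expansion \cite{KP}, in the manner of Kusuoka and Stroock
\cite{KS}. Let $Y$ solve $dY=X_{3K}(Y)dt+\sum_j\sigma_jdW_j$ with $Y(0)=U$. Take
$k_0$ and $F$ from Eq.~\eqref{double}. Fix an integer $N\ge6/(1-\gamma)$ and put
\begin{equation}
\tau=\exp[-(1-\gamma)\varphi(k_0)/3].
\end{equation}
This time is smaller than any negative power of $K$, and
$\tau^{N/2}\le e^{-\varphi(k_0)}$. Let $t$ be uniformly distributed on
$[0,\tau]$, independently of everything else. With $dW_0=dt$, repeated use of
It\^o's formula gives
\begin{equation}\label{taylor}
F(Y(t))=\sum_{|I|\le N}D_IF(U)\,\mathcal J_I(t)+\mathcal R(t),\qquad
\mathcal J_I(t)=\int_{0<t_1<\dots<t_l<t}dW_{i_1}(t_1)\cdots dW_{i_l}(t_l).
\end{equation}
The remainder $\mathcal R$ is a sum of iterated integrals of length $N+1$, with
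integrands $D_IF(Y(t_1))$.

Let $t_e$ be the first time at which $\|Y-U\|=1$. Until then the drift and these
integrands are at most $K^C$, so $\Prob(t_e\le\tau)\le C\tau$. If the integrands
are set to zero after $t_e$, the remainder has second moment at most
$K^C\tau^{N+1}$, and it is unchanged on $\{t_e>\tau\}$. Hence $t_e>\tau$ and
$|\mathcal R(t)|\le\tau^{N/2}$ with probability at least $1-K^C\tau$.

The main sum in Eq.~\eqref{taylor} cannot cancel with probability close to one.
The processes $\mathcal J_I$ are linearly independent in
$L^2([0,1]\times\Omega)$. Indeed, suppose that a linear combination vanishes. Its
constant term is then zero, and uniqueness of the semimartingale decomposition
makes the integrand of each $dW_i$ vanish. Induction on the length gives the
claim. The $L^2$ and $L^4$ norms on their finite dimensional span are thus both
equivalent to the largest coefficient. By the Paley--Zygmund inequality, any
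combination exceeds $c$ times its largest coefficient with probability at least
$c$.

Brownian scaling from $[0,1]$ to $[0,\tau]$ multiplies $\mathcal J_I$ by
$\tau^{\omega/2}$, where $\omega$ is $|I|$ plus the number of zeros in $I$. For
the word in Eq.~\eqref{double} this factor is at least $\tau^3$. It follows
that, with probability at least $c$,
\begin{equation}\label{big}
t_e>\tau\qquad\text{and}\qquad
|F(Y(t))|\ge c\exp\big[\tfrac74a-\varphi(k_0)\big]-e^{-\varphi(k_0)} .
\end{equation}

We return to the stationary solution. Let $a\ge K^\epsilon$ and $D\le2K$. If
$u(0)\in G(a,D)$, then Eq.~\eqref{double} applies to $U=P_Ku(0)$, and remains
true with $A(U)$ replaced by the smaller number $a$. There are $O(K^3)$ possible
values of $k_0$. One of them therefore serves on an $\mathcal F_0$-measurable
event of probability at least $cK^{-3}\Prob[G(a,D)]$. Fix this value, and with
it $\tau$. Conditioning on $\mathcal F_0$, we see that Eq.~\eqref{big} holds on
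a subevent of probability at least $cK^{-3}\Prob[G(a,D)]$.

By Eq.~\eqref{bad}, at the cost of $3\beta$ in probability we may also assume
that $r(u(0))\le\varrho$, that $r(u(t))\le\varrho$, and that the mean of $r^2$
over $[0,\tau]$ is at most $\varrho^2$. The difference $z=P_{3K}u-Y$ has no
noise term. While $\|z\|\le1$, Eq.~\eqref{gal} gives
$\|\dot z\|\le K^C(\|z\|+r+r^2)$. Since $\|z(0)\|\le\varrho$ and $K^C\tau\to0$,
we get $\|z\|\le2\varrho$ on $[0,\tau]$. Also $\varphi(k_0)\le4\Phi$, so
$\varrho<e^{-\varphi(k_0)}$. Equation~\eqref{big} then implies
\begin{equation}
|\hat u(k_0,t)|\ge\exp\big[\tfrac32a-\varphi(k_0)\big]>\varrho,\qquad
\|u(t)\|\le D+2 .
\end{equation}
For $|k_0|>K$ this is incompatible with $r(u(t))\le\varrho$, so the event is
empty. For $|k_0|\le K$ it says that $u(t)\in G(3a/2,D+2)$. In both cases
stationarity gives
\begin{equation}\label{step}
\Prob[G(a,D)]\le CK^3\big(\Prob[G(3a/2,D+2)]+3\beta\big).
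\end{equation}
The set $G(a,2K)$ is empty when $a>\Phi+\ln2K$. Starting from
$(a,D)=(K^\epsilon,K)$, we reach an empty set after $O(\ln K)$ applications of
Eq.~\eqref{step}. This proves Eq.~\eqref{transfer}.

It remains to prove Eq.~\eqref{seed}, by exhibiting a fluctuation that excites
the wave number $\mu$. We use an exact solution $\bar u$ in which one velocity
component is compressed at a hyperbolic point, like a passive scalar
\cite{Batchelor}. Note that $\mu\le K^{2/5}$, and put
\begin{equation}
L=\ln\mu,\qquad T_0=8L/\nu,\qquad T_1=1/(\mu^2L),\qquad T=T_0+1+T_1 .
\end{equation}
There are three stages. On $[0,T_0]$ we take $\bar u=0$. On $[T_0,T_0+1]$ we
take $\bar u=(0,0,(t-T_0)\sin x_1)$. In the last stage, with $t$ measured from
its beginning,
\begin{equation}
\bar u=(\alpha\sin x_2,\ \alpha\sin x_1,\ w),\qquad \alpha(t)=2Lt/T_1^2 .
\end{equation}
The function $w(x_1,x_2,t)$ solves
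\begin{equation}\label{scalar}
\partial_tw+\alpha(\sin x_2\,\partial_1+\sin x_1\,\partial_2)w=\nu\Delta w,
\qquad w|_{t=0}=\sin x_1 .
\end{equation}
The self advection of the horizontal flow is the gradient
$-\alpha^2\nabla(\cos x_1\cos x_2)$. Hence $\bar u$ solves NS with a force $f$
supported on $|k|=1$. In the last stage
$f=(\dot\alpha+\nu\alpha)(\sin x_2,\sin x_1,0)$. We can therefore write
$f=\sum_j\sigma_j\dot g_j$, with $g(0)=0$ and
\begin{equation}\label{cost}
\int_0^T|\dot g|^2dt\le CL^2/T_1^3=C\mu^6L^5 .
\end{equation}

Let $m(t)=\exp\int_0^t\alpha$, so that $m(T_1)=\mu$. The gradient of the
horizontal flow has operator norm at most $\alpha$. Differentiating
Eq.~\eqref{scalar} $l$ times and using the maximum principle, we find for
$N_l=\|\nabla^lw\|_\infty$ that $N_0\le1$ and
$\dot N_l\le l\alpha N_l+C_l\alpha\sum_{1\le i<l}N_i$. Since
$\int\alpha/m\,dt\le1$, induction gives
\begin{equation}\label{derivs}
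\|\nabla^lw\|_\infty\le C_l\,m^l .
\end{equation}
The origin is a stagnation point, and there $y=(\partial_1-\partial_2)w$ obeys
$\dot y=\alpha y+O(m^3)$ with $y(0)=1$. Thus
$y(T_1)=\mu[1+O(\mu^2T_1)]\ge\mu/2$.

Now split $w(T_1)$ with smooth Fourier cutoffs at $c_1\mu$ and $\mu/c_1$. The
low part contributes at most $Cc_1\mu$ to $y(T_1)$, because $N_0\le1$. So does
the high part, because $N_2\le C\mu^2$. For a small fixed $c_1$, the middle part
contributes at least $\mu/4$. It contains $O(\mu^2)$ planar modes, each entering
$y$ with a factor $O(\mu)$. Hence there is a $p$ with
\begin{equation}\label{mode}
c_1\mu\le|p|\le2\mu/c_1,\qquad |\hat w(p,T_1)|\ge c\mu^{-2}.
\end{equation}

Put $\delta=\mu^{-3}L^{-2}$. For a symmetric set $\mathcal A$ of paths, the
Cameron--Martin formula gives
$\Prob(W-g\in\mathcal A)\ge\exp(-\frac12\int|\dot g|^2)\,\Prob(W\in\mathcal A)$.
For $T\ge\delta^2$, a Brownian motion stays in $[-\delta,\delta]$ up to time $T$
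with probability at least $\exp(-CT/\delta^2)$ \cite{LS}. The noise is
independent of $u(0)$ and $T=O(L)$, so Eq.~\eqref{cost} yields
\begin{equation}\label{event}
\Prob\Big\{\|u(0)\|\le\rho,\ \ \max_j\sup_{t\le T}|W_j-g_j|\le\delta\Big\}
\ge\exp(-C\mu^6L^5).
\end{equation}
At the cost of $2\beta$ we further assume that $r(u(T))\le\varrho$ and that the
mean of $r^2$ over $[0,T]$ is at most $\varrho^2$.

On this event we compare $u$ with $\bar u$. Let $\xi=\sum_j\sigma_j(W_j-g_j)$ and
$z=P_Ku-P_K\bar u-\xi$. By Eq.~\eqref{gal} and its analogue for $\bar u$,
\begin{equation}
\dot z=X_K(P_K\bar u+\xi+z)-X_K(P_K\bar u)+E_K(u)-E_K(\bar u).
\end{equation}
By Eq.~\eqref{derivs} and $\mu\le K^{2/5}$, both $\|\bar u-P_K\bar u\|_{C^1}$
and $\|E_K(\bar u)\|$ are smaller than any negative power of $K$. Set
$\alpha=m=0$ in the first stage, and $\alpha=0$, $m=1$ in the second. Then
$\|\nabla P_K\bar u\|_\infty\le\alpha+Cm$ throughout, in operator norm, while
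$\|\xi\|_{C^2}\le C\delta$. The advection of $z$ does not change $\|z\|$, so
the energy estimate reads
\begin{equation}
\frac{d\|z\|}{dt}\le\Big(\alpha+Cm-\frac\nu2\Big)\|z\|
+C\delta(1+\alpha+m)+\|E_K(u)\|+\|E_K(\bar u)\| .
\end{equation}

As long as $\|P_Ku\|\le K$, the integral of $\|E_K(u)\|$ is at most
$K^C\varrho$, which is negligible. We have $\int\alpha=L$ and $\int m\le2$, so
the total amplification is at most $C\mu$. The first stage reduces the initial
error to $\rho\mu^{-4}$. Gronwall's inequality therefore keeps
$\|z\|\le\rho+1$ and gives
\begin{equation}
\|z(T)\|\le C\mu\,(\rho\mu^{-4}+\delta L)\le C\mu^{-2}/L .
\end{equation}
In particular $\|P_Ku\|\le C\mu^2L^2\le K/2$ on $[0,T]$, so the assumption on
$P_Ku$ persists by continuity.

The error $z(T)$ is smaller than the mode in Eq.~\eqref{mode} by a factor of
order $L$, and $\xi$ has no component at $p$. Hence
$|\hat u(p,T)|\ge c\mu^{-2}$, and
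\begin{equation}
A(u(T))\ge(c_1K^\epsilon)^{1+\epsilon}-C\ln K\ge K^\epsilon,\qquad
\|u(T)\|\le K .
\end{equation}
Thus $u(T)\in G(K^\epsilon,K)$. By Eq.~\eqref{event} and stationarity this proves
Eq.~\eqref{seed}, and the proof of Eq.~\eqref{main} is complete.

To summarise, under white noise forcing at large scales the structure functions
of three dimensional NS do not decay exponentially. If they follow a stretched
exponential, its exponent is at most $6/7$. Rare episodes of strong strain
excite arbitrarily small scales, and the harmonics of those scales cannot
cancel. The number $6/7$ comes only from the cost in Eq.~\eqref{seed}, so a
cheaper way of exciting a given scale would lower it. Whether the true decay is
a stretched exponential at all, or slower still, is not decided here.

\end{document}
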